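\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\tor}{{\rm tor}}
\newcommand{\iso}{{\rm iso}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{An optimal bound in the positive characteristic Manin-Mumford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a subvariety of a $g$-dimensional abelian variety in characteristic $p$ is cut out by equations of degree $\delta$, then the Zariski closure of its torsion points has degree $O(\delta^g)$. The exponent is best possible. The bound is uniform in the abelian variety when the $p$-rank is zero, and also for the prime-to-$p$ torsion when there is no isotrivial part.
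\end{abstract}

\maketitle

\section{Introduction}

By Raynaud's theorem~\cite{Ray}, in characteristic zero the Zariski closure of the torsion points on a subvariety $X$ of an abelian variety $A$ is a finite union of torsion cosets. In characteristic $p$, varieties defined over finite fields have to be admitted alongside the cosets. With this correction the theorem was proved, for semiabelian varieties, by Scanlon~\cite{Sc} and by Pink and Roessler~\cite{PR}. In this note we determine how large the closure can be. For every abelian variety $A$ of dimension $g$, its degree is $O(\delta^g)$ when $X$ is defined by equations of degree $\delta$. We assume nothing about ordinarity, the singularities of $X$, or the field of definition of $X$.

The closest earlier result is in characteristic zero. Over number fields, Hrushovski~\cite{Hr} gave a polynomial bound with a very large exponent, and Galateau and Mart\'inez~\cite{GM} obtained the exponent $g$. Their constant depends on $A$ through Serre's theorem on homotheties, whose statement fails in characteristic $p$. In characteristic $p$ there are uniform bounds for curves in their Jacobians, due to Buium and Voloch~\cite{BV} (for prime-to-$p$ torsion), to Looper, Silverman and Wilms~\cite{LSW}, and to Yuan~\cite{Yu}. For general subvarieties, Lin, Lu and Yap~\cite{LLY} recently proved a uniform height gap, with constants depending on the degree in an unspecified way.

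Several parts of our proof have known sources. The jet spaces go back to Buium~\cite{Bu} and to Abramovich and Voloch~\cite{AbV}, and we use them in the form of R\"ossler's critical schemes~\cite{Ro}. The interpolation follows Chardin and Philippon~\cite{Ch,CP} and Amoroso and Viada~\cite{AV}. The Galois argument combines a trick of Boxall~\cite{Bo} with the choice of a minimal level as in~\cite{GM}. The main new point is Lemma~\ref{tower}: however many derivatives are needed to find a new equation for the torsion points, that equation lives on a cover of bounded degree.

The ideal statement would cover all torsion points on all semiabelian varieties, with a constant depending only on $g$ and $p$. We fall short of it in two respects. For the full torsion group our constant in general involves one $p$-adic invariant of $A$, and we do not treat nonsplit extensions by tori. We do show that the dependence on $p$ is unavoidable.

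\section{Statement of the main theorem}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$ and $k=\FF_p^\alg\subseteq K$. We identify subvarieties with their sets of $K$-points. Let $A$ be an abelian variety over $K$ of dimension $g\geq1$. We write $A[n]$ for the group of $K$-points killed by $n$, $A_{p'}$ for the prime-to-$p$ torsion, $T_pA=\varprojlim A[p^n]$ and $V_pA=T_pA\otimes\QQ$. An abelian variety is \emph{isotrivial} if it is isogenous to one defined over $k$, and $A^\iso$ is the largest isotrivial abelian subvariety of $A$.

\begin{Def}
An irreducible subvariety of $A$ is \emph{special} if it has the form $a+B+h(Z_0)$, where $a$ is a torsion point, $B\leq A$ is an abelian subvariety, $h:A_0\to A$ is a homomorphism from an abelian variety defined over $k$, and $Z_0\subseteq A_0$ is defined over $k$.
\end{Def}

\begin{Def}
Let $L$ be an ample line bundle on $A$. A closed set is \emph{cut out by $L$} if it is an intersection of effective divisors numerically equivalent to $L$. The degree $\deg_L$ of a closed set is the sum of the degrees of its irreducible components of all dimensions.
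\end{Def}

Choose a model of $A$ over a subfield $K_0\subseteq K$ finitely generated over $k$. Let $\cG$ be the group of automorphisms of $K$ over $K_0$ which fix $A_{p'}$ and $A[p^2]$ pointwise. This group preserves every abelian subvariety $B$, as $B_{p'}$ is dense in $B$. It also fixes $A^\vee_{p'}$, hence every homomorphism $A\to A^\vee$, hence every numerical class of divisors.

\begin{Def}
Let $e(A)$ be the least $e\geq0$ such that, for some choice of model, a $\ZZ_p$-linear combination of the operators $\sigma-1$ with $\sigma\in\cG$ acts as $p^e$ on $V_p(A/A^\iso)$.
\end{Def}

This number is always finite (Lemma~\ref{finite}). It is zero if $A/A^\iso$ has $p$-rank zero.

\begin{thm}
\label{main}
There is a constant $C$ depending only on $g$ with the following property. Let $X\subseteq A$ be cut out by an ample line bundle $L$. Then the Zariski closure $Y$ of $X\cap A_\tor$ is a finite union of special subvarieties, and
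$$\deg_LY\leq p^C\,(1+e(A))^{g^2}\deg_LA .$$
\end{thm}

\begin{thm}
\label{uniform}
There is a constant $C$ depending only on $g$ such that, if $A^\iso=0$, $X\subseteq A$ is cut out by $L$, and $n\geq0$, then the Zariski closure $Y$ of $X\cap(A_{p'}+A[p^n])$ is a finite union of torsion cosets, and
$$\deg_LY\leq \bigl(p(1+n)\bigr)^C\deg_LA .$$
\end{thm}

Apply these theorems to $L^\delta$. If $X$ is cut out by $L^\delta$, then the $j$-dimensional part of $Y$ has $L$-degree at most $c\,\delta^{g-j}\deg_LA$, where $c$ is the constant of the theorem. The exponent $g$ is optimal for every $A$. Indeed, if $L$ is very ample and $p\nmid N$, then $A[N]$ is cut out by $L^\delta$ with $\delta=N^2$, and it has $\delta^g$ points.

\begin{rem}
The constant in Theorem~\ref{main} must grow with $p$, even when $g=2$ and $e(A)=0$. Let $E$ be a supersingular elliptic curve over $k$. Its invariant differential is locally exact. As a line bundle of degree one on $E^{(p)}$ has no $H^1$, this differential is $d\phi$ for some $\phi\in H^0(E,\cO(p[0]))$. The function $\phi$ has a pole of order $p$ and $p$ simple zeros.

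Take $s\in K\smallsetminus k$. The function $\phi(y)-s\phi(x)$ is killed by $\partial_x+s\partial_y$, so it descends to the corresponding quotient $A=E^2/\alpha_p$. Let $X\subset A$ be its divisor of zeros. The pullback of $X$ is linearly equivalent to $p(E\times0+0\times E)$, so $L=\cO(X)$ is ample and $\deg_LA=2p$. The torsion points of $E^2$ are its $k$-points. Thus $X\cap A_\tor$ is finite, and it contains the $p^2$ points with $\phi(x)=\phi(y)=0$. Hence $\deg_LY\geq\frac p2\deg_LA$.
\end{rem}

\begin{rem}
The degree bound of Theorem~\ref{main} extends to $A\times{\mathbb G}_m^r$, for $L$ ample on $A\times(\PP^1)^r$. Choose a double cover $E\to\PP^1$ over $k$ with $E$ elliptic, and pull back to $A\times E^r$. The torsion of $A\times E^r$ is the preimage of $A_\tor\times\PP^1(k)^r$, and $e(A\times E^r)\leq e(A)$.
\end{rem}

\section{The proof}

The letter $C$ denotes a positive integer depending only on $g$, which may change from line to line. Constants attached to $g$ are taken large enough to serve in all smaller dimensions. We write $\equiv$ for numerical equivalence.

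\subsection{Interpolation}

We use B\'ezout's theorem in the following form: if $Z$ is irreducible and $W$ is cut out by $L$, then $\deg_L(Z\cap W)\leq\deg_LZ$. We write $\cl(S)$ for the smallest set cut out by $L$ which contains $S$.

\begin{Def}
An irreducible $Z\subseteq A$ is \emph{$L$-bounded} if it is a component of a set cut out by $L$. For real $b>0$, a subset $S\subseteq Z$ is \emph{$b$-thin} (for $L$) if it is covered by finitely many irreducible subvarieties $U\subsetneq Z$ with
$$\sum_U b^{\dim U}\deg_LU\leq b^{\dim Z}\deg_LZ .$$
It is \emph{$b$-sparse} if it is $b$-thin for every ample $L$ for which $Z$ is $L$-bounded.
\end{Def}

These conditions are invariant under translation and get weaker as $b$ grows. The union of a $b$-thin set and a $b'$-thin set is $(b+b')$-thin. If a divisor $D\equiv L^b$ does not contain $Z$, then $Z\cap D$ is $b$-thin.

\begin{lem}
\label{interp}
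There is an integer $\kappa=\kappa(g)$ such that the following hold for every $L$-bounded $Z\subsetneq A$.
\begin{enumerate}
\item[(a)] The sections of $L^\kappa$ vanishing on $Z$ generate the ideal of $Z$ at its generic point.
\item[(b)] If $b\geq1$ is an integer and $S\subseteq Z$ is $b$-thin, then some divisor $D\equiv L^{\kappa b}$ contains $S$ but not $Z$.
\item[(c)] Let $\phi(x)=\sigma x+a$ with $\sigma\in\cG$ and $a\in A$. If $\phi Z\neq Z$ and the orbit of $Z$ under $\phi$ is finite, then $Z\cap\phi Z$ is $\kappa$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim Z$, $W=\cl(Z)$ and $M=L^4$, so that $Z$ is a component of $W$. If $D\equiv L$ then $M(-D)$ is very ample. Hence $W$ is the zero set of the space $I$ of sections of $M$ vanishing on it. For a closed subscheme $Q$, let $H_Q(\nu)$ be the rank of $H^0(A,M^\nu)\to H^0(Q,M^\nu)$. If $Q$ is reduced of pure dimension $j$, induction on $j$ with a general hyperplane section gives
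\begin{equation}
\label{upper}
H_Q(\nu)\leq h^0(Q,M^\nu)\leq\binom{\nu+j}{j}\deg_MQ .
\end{equation}

Now suppose that $I$ vanishes on $Q$ and that the associated points of $Q$ are generic points of $d$-dimensional components of $W$. Counting the degree with multiplicities, we claim that for $\nu>g$
\begin{equation}
\label{lower}
H_Q(\nu)\geq\binom{\nu-g-1+d}{d}\deg_MQ .
\end{equation}
Choose general $f_1,\dots,f_{g-d}\in I$ and general $x_0,\dots,x_d\in H^0(A,M)$. The components of $Q$ are components of the zero set of the $f_i$. The map $(x_0:\dots:x_d):Q\to\PP^d$ is finite, and it is flat near $(1:0:\dots:0)$. Its fibre $Q_0$ over that point has length $\deg_MQ$ and is supported on isolated zeros of the $g$ sections $f_1,\dots,f_{g-d},x_1,\dots,x_d$.

Let $\mathcal K$ be the Koszul complex of these $g$ sections, placed in degrees $\leq0$ and twisted by $M^{g+1}$. Its terms are sums of ample line bundles and have no higher cohomology, so $H^0(A,M^{g+1})$ maps onto ${\mathbb H}^0(\mathcal K)$. In the derived category $\mathcal K$ splits according to the connected components of the zero scheme, and near an isolated zero it resolves the structure sheaf of that scheme. So ${\mathbb H}^0(\mathcal K)$ maps onto $H^0(Q_0,M^{g+1})$. Lift a basis of the latter space to $H^0(A,M^{g+1})$. By flatness, the restrictions of these lifts to $Q$ are linearly independent over $K[x_0,\dots,x_d]$. This proves~\eqref{lower}.

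Let $\nu\geq2g$ be large in terms of $g$, in particular so that $2\binom{\nu-g-1+d}{d}>\binom{\nu+d}{d}$, and put $\kappa=4\nu$.

For (a), let $Q$ be the $Z$-primary component of the scheme defined by the sections of $M^\nu$ vanishing on $Z$. Then $H_Q(\nu)=H_Z(\nu)$. By \eqref{upper} and~\eqref{lower}, $Q$ has multiplicity one.

For (b), let $Q$ be the union of the varieties $U$ covering $S$. Then
$$H_Q(\nu b)\leq(8\nu)^{d-1}b^d\deg_LZ,\qquad H_Z(\nu b)\geq\frac{(2\nu b)^d}{d!}\deg_LZ .$$
The second number is the larger, so a section of $M^{\nu b}$ vanishes on $Q$ but not on $Z$.

For (c), note that $\cl(\phi Z)=\phi W$. If $Z\not\subseteq\phi W$, a divisor $D\equiv L$ contains $\phi Z$ but not $Z$. Otherwise $W\subseteq\phi W$, and equality holds because the orbit is finite. Then $Z$ and $\phi Z$ are components of $W$ of the same degree. By \eqref{upper} and~\eqref{lower}, $H_{Z\cup\phi Z}(\nu)>H_{\phi Z}(\nu)$, so a section of $M^\nu$ vanishes on $\phi Z$ but not on $Z$.
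\end{proof}

\begin{lem}
\label{cut}
Let $\Gamma\subseteq A$ be any set, let $W\subsetneq A$ be cut out by $L$, let $Z\subseteq W$ be irreducible, and let $b\geq1$ be an integer. Suppose that $Z^*\cap\Gamma$ is $b$-sparse in $Z^*$ for every irreducible $Z^*$ with $Z\subseteq Z^*\subseteq W$. Then some divisor $D\equiv L^{(\kappa b)^g}$ contains $Z\cap\Gamma$ but not $Z$.
\end{lem}

\begin{proof}
Put $W_0=W$. Suppose that $Z\subseteq W_j\subseteq W$, that $W_j$ is cut out by $L^{(\kappa b)^j}$, and that its components containing $Z$ have dimension less than $g-j$. For each such component $Z^*$, Lemma~\ref{interp}(b) gives a divisor of class $L^{(\kappa b)^{j+1}}$ containing $Z^*\cap\Gamma$ but not $Z^*$. If one of these divisors does not contain $Z$, a multiple of it is the required $D$. Otherwise we intersect them all with $W_j$ to obtain $W_{j+1}$. As $W_g$ cannot exist, the process stops with $j<g$.
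\end{proof}

\subsection{Primitive subvarieties}

Call an irreducible $Z\subseteq A$ \emph{primitive} if $Z-Z$ generates $A$ and the inclusion of $Z$ does not lift, as a rational map, through any isogeny $B\to A$ of degree greater than one. This is Serre's notion of a maximal morphism~\cite{Se}, and the next lemma collects its standard properties.

\begin{lem}
\label{prim}
Let $Z\subseteq A$ be irreducible.
\begin{enumerate}
\item[(a)] If $0\in Z$, there are a finite homomorphism $\alpha:A^+\to A$ and a primitive $Z^+\subseteq A^+$ mapping birationally onto $Z$. Every map $x\mapsto\sigma x+a$ with $\sigma\in\cG$ which preserves $Z$ lifts to a semilinear automorphism of the variety $A^+$ preserving $Z^+$.
\item[(b)] Let $Z$ be primitive, with scheme-theoretic stabilizer $H$, and let $\pi:A\to A'=A/H$. Then $Z'=\pi(Z)$ is primitive with trivial stabilizer, and $Z=\pi^{-1}Z'$ as schemes.
\item[(c)] If $Z$ is primitive, then its preimage under any isogeny is irreducible, and no nonzero invariant $1$-form vanishes on $Z$.
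\end{enumerate}
\end{lem}

\begin{proof}
(a) Let ${\rm Alb}(Z)$ be the Albanese torsor for rational maps. Let $A^+$ be its quotient by the largest abelian subvariety killed by the linear part of ${\rm Alb}(Z)\to A$. Let $Z^+$ be the closure of the image of $Z$, and take as origin a point of $Z^+$ over $0$. A lift of $Z^+$ through an isogeny $B\to A^+$ extends to ${\rm Alb}(Z)$ and factors through $A^+$. It thus gives a section of the isogeny, so $Z^+$ is primitive. Apart from the choice of origin, the construction is functorial.

(b) The scheme $Z$ descends along $\pi$, which gives all the assertions except primitivity. Let $s$ be a lift of $Z'$ through an isogeny $B\to A'$. As $A=A^+$, the map $s\circ\pi$ extends to $A\to B$ as in (a). It is $H$-invariant on $Z$, so its linear part kills $H$. We obtain a section of $B\to A'$.

(c) For the first assertion we may suppose that the isogeny $B\to A$ is \'etale, with kernel $\Delta$. If a component of the preimage has stabilizer $\Delta_1$ in $\Delta$, then $Z$ lifts to $B/\Delta_1$. So $\Delta_1=\Delta$.

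The invariant forms vanishing on $Z$ are stable under the Cartier operator. Their annihilator in $\Lie A$ is therefore stable under $p$-th powers, and equals $\Lie N$ for a subgroup scheme $N$ of the kernel of Frobenius. The map $Z\to A/N$ has zero differential on the smooth locus, so it factors rationally through $Z^{(p)}$. Thus $Z^{(p)}$ lifts through $A/N\to A^{(p)}$, and $N$ is the whole kernel of Frobenius.
\end{proof}

We use two further observations. In (a), if $Z$ is $L$-bounded then $Z^+$ is $\alpha^*L$-bounded and has the same degree. So $\alpha$ carries $b$-thin sets to $b$-thin sets and $b$-sparse sets to $b$-sparse sets. In (b), if $Z'=h(Z_0)$ with $Z_0\subseteq A_0$ defined over $k$, then $Z$ is special. Indeed, by Poincar\'e reducibility there are $h':A_0\to A$ and $n\geq1$ with $\pi h'=nh$, and $Z=H(K)+h'([n]^{-1}Z_0)$ is a finite union of special subvarieties.

\subsection{Differential equations for the torsion}

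Fix a basis of $\Lie A$, and regard all tangent spaces as subspaces of $\Lie A=K^g$. If $Z$ has trivial stabilizer, then no nonzero $v\in\Lie A$ lies in $T_xZ$ for all smooth points $x$. Such a $v$ would preserve the ideal of $Z$ and so would be tangent to the stabilizer.

\begin{lem}
\label{frob}
Let $Z\subsetneq A$ be primitive with trivial stabilizer. There are at most $g^4$ integers $m\geq0$ for which some nonzero matrix $\Psi$ over $K$ satisfies $\Psi a^{1/p^m}\in T_xZ$ for all smooth points $x\in Z$ and all $a\in T_xZ$. Here roots are taken coordinatewise.
\end{lem}

\begin{proof}
Let $P$ be the irreducible variety of triples $(x,a,\ell)$ with $x$ smooth, $a\in T_xZ$ and $\ell\in(T_xZ)^\perp$. The coordinates $a_1,\dots,a_g\in K(P)$ are linearly independent over $K$ by Lemma~\ref{prim}(c). So are $\ell_1,\dots,\ell_g$, because the stabilizer is trivial. Embed $K(P)$ in $K((s))$ by sending local parameters at a point of $P$ to algebraically independent elements of $sK[[s]]$. Choose bases $a'_i$ and $\ell'_j$ of the two spans, each consisting of series with distinct orders.

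If $\Psi$ exists for $m$, then $\ell(\Psi a^{1/p^m})^{p^m}=0$ is a nontrivial linear relation among the products $(\ell'_j)^{p^m}a'_i$. Two of these products therefore have the same order:
$$p^m(\ord\ell'_j-\ord\ell'_{j'})=\ord a'_{i'}-\ord a'_i\neq0 .$$
The four indices determine $m$.
\end{proof}

Let $K_1\subseteq K$ be the separable closure of a finitely generated extension of $k$, and suppose that $A$ and $Z$ are defined over $K_1$. Choose a separating transcendence basis $y_l$ of $K_1/k$, and series $\phi_l\in tK[[t]]$ algebraically independent over $K$. By Hensel's lemma, $y_l\mapsto y_l+\phi_l$ extends to a $k$-embedding $\iota:K_1\to K[[t]]$ congruent to the inclusion modulo $t$. The fields $\iota(K_1)$ and $K$ are linearly disjoint over $k$.

For a variety $U$ over $K_1$, write $U^\iota$ for its base change by $\iota$. Let $J_j(U)$ be the $K$-scheme representing $R\mapsto U^\iota(R[t]/t^{j+1})$. Applying $\iota$ to coordinates gives a map $\nabla:U(K_1)\to J_j(U)(K)$. The scheme $J_j(A)$ is a smooth commutative algebraic group. For $j\geq1$ the kernel of $J_j(A)\to J_{j-1}(A)$ is the vector group $\Lie A$, whose elements we write as $t^jv$. If $f$ is a local function defined over $K_1$ and $y$ is a jet over $x$, then
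\begin{equation}
\label{taylor}
f^\iota(y+t^jv)=f^\iota(y)+t^j\,df_x(v)\pmod{t^{j+1}} .
\end{equation}

Multiplication by $p^j$ on $J_j(A)$ factors through $A$, so its image $A_j$ is an abelian variety. We obtain a tower of isogenies $\cdots\to A_2\to A_1\to A$. The kernel of $A_j\to A_{j-1}$ lies in a vector group. It is therefore killed by $p$ and has order at most $p^{2g}$. Let $Z_j\subseteq A_j$ be the reduced preimage of $Z$. If $Z_j\subseteq J_j(Z)$, then the same holds for all smaller indices.

\begin{lem}
\label{tower}
Let $Z\subsetneq A$ be primitive with trivial stabilizer. If $Z_j\subseteq J_j(Z)$, then $A_j\to A$ is purely inseparable of degree at most $p^{2g^6}$. If $Z_j\subseteq J_j(Z)$ for all $j$, then $(A,Z)$ is the image under an isogeny of a pair defined over $k$.
\end{lem}

\begin{proof}
Let $1\leq i\leq j$. If $t^iv$ is a $K$-point of the kernel of $A_i\to A_{i-1}$, then it preserves $Z_i$. By~\eqref{taylor}, $v$ is everywhere tangent to $Z$, so $v=0$. Hence $A_j\to A$ is purely inseparable.

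Let $m_i$ be the least $m$ for which the Frobenius isogeny $A^{(p^{-m})}\to A$ factors through a homomorphism $\psi:A^{(p^{-m})}\to A_i$. This is the exponent of the extension $K(A_i)/K(A)$, so $m_0=0$ and $m_{i-1}\leq m_i\leq m_{i-1}+2g$.

Suppose that $m=m_i>m_{i-1}$. Then $d\psi\neq0$, since otherwise $\psi$ would factor through Frobenius. The composite of $\psi$ with $A_i\to A_{i-1}$ does factor through Frobenius. Hence $d\psi=t^i\Psi$ for a nonzero matrix $\Psi$. Now $\psi$ maps the reduced scheme $Z^{(p^{-m})}$ into $Z_i\subseteq J_i(Z)$. Let $x_1\in Z^{(p^{-m})}$ lie over $x\in Z$. Its tangent vectors are the $a^{1/p^m}$ with $a\in T_xZ$, so
$$\psi(x_1)+t^i\epsilon\,\Psi a^{1/p^m}\in J_i(Z)(K[\epsilon]/\epsilon^2).$$
By~\eqref{taylor}, $\Psi a^{1/p^m}\in T_xZ$. Lemma~\ref{frob} shows that the sequence $m_i$ increases at most $g^4$ times. So $m_j\leq2g^5$, and the degree is at most $p^{2g^6}$.

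If $Z_j\subseteq J_j(Z)$ for all $j$, then the pairs $(A_j,Z_j)$ stabilize to a pair $(A_\infty,Z_\infty)$. The inclusions $A_j\subseteq J_j(A)$ give compatible homomorphisms $A_\infty\otimes K[t]/t^{j+1}\to A^\iota$. By Grothendieck's existence theorem they come from a homomorphism $A_\infty\otimes K[[t]]\to A^\iota$. It is an isogeny, since it is one modulo $t$, and it maps $Z_\infty\otimes K[[t]]$ into $Z^\iota$. Over $K((t))$ it thus maps $Z_\infty$ onto $Z^\iota$.

Spread $(A_\infty,Z_\infty)$ out to a family over a $k$-variety $U$ with $k(U)\subseteq K$. By linear disjointness, we have found an isogeny from the geometric generic member of the family over $U\otimes_kK_1$ onto $(A,Z)$. Spreading this isogeny out, we find one for every geometric point of a dense open subset of $U\otimes_kK_1$. That subset contains a point of $U(k)$.
\end{proof}

Put $\Gamma_n(A)=A_{p'}+A^\iso_\tor+A[p^n]$.

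\begin{lem}
\label{diff}
Let $Z\subseteq A$ be primitive and not special, and let $\pi:A\to A'$ be the quotient by its stabilizer. Then $Z\cap\pi^{-1}\Gamma_n(A')$ is $p^C(1+n)$-sparse.
\end{lem}

\begin{proof}
Choose $K_1$ so that $A'$, $Z'=\pi(Z)$, the points of $A'[p^n]$, and an isogeny from an abelian variety over $k$ onto $(A')^\iso$ are defined over it. Then $\Gamma_n(A')\subseteq A'(K_1)$. The group $\Gamma_0(A')$ is $p$-divisible, so $\nabla$ maps it into $A'_j$ for every $j$.

By Lemma~\ref{tower} there is a least $i\geq1$ with $Z'_i\not\subseteq J_i(Z')$. Translating $Z$ by a torsion point, we may assume that $i$ is maximal among the translates of $Z'$ by $A'[p^n]$. The isogeny $\rho:A'_i\to A'$ has degree at most $p^C$, and the $K$-points of its kernel are killed by $p$. The variety $Z'_i$ is irreducible by Lemma~\ref{prim}(c).

Let $f$ be a local section over $K_1$ of the ideal sheaf $\cI_{Z'}$. On $Z'_i$ the coefficients of $1,t,\dots,t^{i-1}$ in $f^\iota$ vanish. Let $\nu(f)$ be the coefficient of $t^i$. Then $\nu(uf)=u\,\nu(f)$ for local functions $u$, so $\nu$ defines a nonzero homomorphism $\rho^*\cI_{Z'}\to\cO_{Z'_i}$. Each $v\in\Lie A'$ gives another such homomorphism $\partial_v:f\mapsto df(v)$, which is nonzero if $v\neq0$.

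For $y_0\in\rho^{-1}A'[p^n]$ put $\gamma(y_0)=\nabla\rho(y_0)-y_0$. These elements form a subgroup $\Lambda$ of the kernel of $J_i(A')\to A'$. Being a subquotient of $A'_i[p^{n+1}]$, it has order at most $p^{g(n+1)}$ and rank at most $g$. Filter $\Lambda$ by the order of vanishing in $t$. At most $g(n+1)$ graded pieces are nonzero, and each has at most $p^g$ elements. So the elements of $\Lambda$ have at most $g(n+1)p^g$ leading terms $t^jv$, where the leading term of $0$ is taken to be $t^i0$. To each leading term attach
$$\eta=\partial_v\quad\text{if }j<i,\qquad\qquad\eta=\nu+\partial_v\quad\text{if }j=i .$$
Each $\eta$ is nonzero. Indeed, suppose that $\gamma(y_0)=t^iv$ and $\nu+\partial_v=0$. Then $Z'_i+\gamma(y_0)\subseteq J_i(Z')$ by~\eqref{taylor}. This says that $Z'_i-y_0\subseteq J_i(Z'-\rho(y_0))$, contrary to the maximality of $i$.

If $x\in Z'\cap\Gamma_n(A')$, then $\nabla x=y+\gamma$ with $y\in Z'_i$ over $x$ and $\gamma\in\Lambda$. Since $\nabla x\in J_i(Z')$, formula~\eqref{taylor} shows that the $\eta$ attached to the leading term of $\gamma$ vanishes at $y$.

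It remains to bound the zeros of one $\eta$, when $Z$ is $L$-bounded. As $\pi$ is flat, $\pi^*\cI_{Z'}=\cI_Z$, and each irreducible component $Q$ of $Z\times_{Z'}Z'_i$ dominates $Z'_i$ and has the dimension of $Z$. Give $Q$ its reduced structure. The maps $Q\to Z$ are finite, and their degrees add up to at most $\deg\rho$. The homomorphism $\eta$ induces a nonzero map $\cI_Z\otimes\cO_Q\to\cO_Q$. By Lemma~\ref{interp}(a), this map sends some section of $\cI_Z\otimes L^\kappa$ to a nonzero section of $L^\kappa$ on $Q$. That section vanishes wherever $\eta$ does, and the image of its divisor in $Z$ is $\kappa\deg(Q/Z)$-thin. Summing over $Q$ and $\eta$ gives the lemma.
\end{proof}

\subsection{The $p$-primary torsion}

\begin{lem}
\label{finite}
The number $e(A)$ is finite.
\end{lem}

\begin{proof}
Let $A$ and $A^\iso$ be defined over a finitely generated field $F$. Put $K_0=Fk$ and $V=V_p(A/A^\iso)$. The field $F'=F(A_{p'})$ contains $k$, by the Weil pairing. We use two published results.
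\begin{itemize}
\item $V$ is a semisimple representation of $\Gal(F)={\rm Aut}(F^\alg/F)$ \cite[Theorem 1.1.2]{DA}.
\item An abelian variety without isotrivial part over a finitely generated extension of $k$ has finitely many torsion points over the perfect closure~\cite{AD}. So no open subgroup of $\Gal(Fk)$ fixes a nonzero vector of $V$.
\end{itemize}

We claim that the image of $\Gal(F')$ in ${\rm GL}(V)$ is open in that of $\Gal(Fk)$. The group $\Gal(F'/F)$ embeds in $\prod_{\ell\neq p}{\rm GL}_{2g}(\ZZ_\ell)$, and a pro-$p$ Sylow subgroup of it has finite image in each factor. By Jordan's theorem there is a $J$ such that the $J$-th powers in this subgroup commute. Hence every $p$-adic Lie quotient of $\Gal(F'/F)$ has abelian Lie algebra.

If the claim fails, then after a finite extension of $F$ we obtain a character $\chi:\Gal(F'/F)\to\ZZ_p$ with infinite image on $\Gal(F'/Fk)$. By de Jong's theorem on alterations we may assume that $F$ is the function field of a smooth projective variety over a finite field. By semistable reduction, the inertia group at any prime divisor has an open subgroup acting on $A_{p'}$ through a group of order prime to $p$. So $\chi$ is unramified in codimension one, and by purity it is unramified. But the geometric part of the abelianized fundamental group of such a variety is finite~\cite{KL}. This proves the claim.

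It follows that $\cG$ has no invariants in $V$. Its image is normal in that of $\Gal(F)$, so it acts semisimply. In the semisimple $\QQ_p$-algebra generated by $\cG$ in $\End V$, the operators $\sigma-1$ span a two-sided ideal. As $V$ has no trivial constituent, this ideal contains $1$.
\end{proof}

\begin{lem}
\label{all}
If $Z\subseteq A$ is irreducible and not special, then $Z\cap A_\tor$ is $p^C(1+e(A))$-sparse.
\end{lem}

\begin{proof}
Choose a model attaining $e=e(A)$. Let $Z$ be $L$-bounded and put $S=Z\cap A_\tor$. We may assume that $0\in Z$. If $Z\not\subseteq\cl(S)$, then $S$ is $1$-thin. Otherwise $Z$ is a component of $\cl(S)$. This set is invariant under ${\rm Aut}(K/K_0^\alg)$, so $Z$ is defined over $K_0^\alg$.

By Nakayama's lemma there are at most $g^2$ elements $\sigma_l\in\cG$ such that a $\ZZ_p$-linear combination $\Theta$ of the $\sigma_l-1$ acts as $p^e$ on $V_p(A/A^\iso)$. The group $\cG$ acts on $A_\tor$ through a pro-$p$ group. So we may replace the restriction of $\sigma_l$ to $K_0^\alg$ by its pro-$p$ part, and assume that the orbit of $Z$ under $\sigma_l$ has $p$-power size.

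Take $\alpha:A^+\to A$ and $Z^+$ from Lemma~\ref{prim}. Let $\pi:A^+\to A'$ be the quotient by the stabilizer $H$ of $Z^+$. The set $S^+$ of torsion points of $Z^+$ maps onto $S$. The space $V'=V_pA'$ is a subquotient of $V_pA$ defined by abelian subvarieties, so $\cG$ acts on it. The lattice $T'=T_pA'$ need not be stable.

Fix $\sigma=\sigma_l$. Let $N\geq0$ be least such that $\sigma^{p^N}Z$ is a translate of $Z$ by a torsion point. Put $\tau=\sigma^{p^{\max(N-1,0)}}$ and $q=p^{g+1}$. For some torsion point $w$, the map $x\mapsto\tau^px+w$ preserves $Z$. It lifts to $A^+$ and then descends to a map $\phi$ of $A'$ preserving $Z'=\pi(Z^+)$. The linear part of $\phi$ is trivial on $A'_{p'}$ and acts as $\tau^p$ on $V'$. In particular $\tau^p$ preserves $T'$. It is unipotent modulo $p$, so $\tau^q$ is congruent to $1$ modulo $p^2$ on $T'$.

We first discard the points moved by $\Phi=\phi^{q/p}$. Let $x\in Z'$ be torsion and $\mu=\Phi x-x$. The prime-to-$p$ part $w'$ of $\mu$ does not depend on $x$. We have
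$$\Phi^nx-x=(1+\tau^q+\dots+\tau^{q(n-1)})\mu .$$
The operator on the right is $n$ on $A'_{p'}$. By the binomial theorem it is $n$ times an automorphism on $T'$. So if $\mu\neq0$, then for some $n$ the difference $\Phi^nx-x$ is a nonzero element $z$ of $A'[p]\cup\{w'\}$, and $x\in Z'\cap(Z'-z)$. Apply Lemma~\ref{interp}(c) to $Z^+$ and torsion lifts of these $z$. After removing a $\kappa p^g$-thin set from $S^+$, we may assume that $\Phi$ fixes $\pi(S^+)$ pointwise. We do this for every $l$. If nothing remains we are done, so fix a remaining point $x_0$.

For $x\in S^+$, represent the $p$-primary part of $x-x_0$ by an element of $V_pA^+$, with image $\lambda\in V'$. Then $(\tau^q-1)\lambda\in T'$. Write $\tau=1+p^2\theta$. The operator $\theta$ is integral over $\ZZ_p$, as it preserves $T_pA$. Let $R=\ZZ_p[\theta]\subseteq\End V'$. The binomial theorem gives $\tau^q-1=q(\tau-1)u$ with $u\in1+pR$, so $q\theta u$ preserves $T'$. By Nakayama's lemma $R=\ZZ_p[\theta u]$, and this ring is spanned by the powers of $\theta u$ of exponent less than $g$. Hence $q^{g-1}RT'\subseteq T'$ and
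\begin{equation}
\label{small}
R(\tau-1)\lambda\subseteq q^{-g}T' .
\end{equation}

Suppose that $N>0$ for some $l$. As $\tau^{-1}\in R$, \eqref{small} shows that $(\tau^{-1}-1)\alpha(x-x_0)$ lies in $\alpha(\pi^{-1}A'[q^g])$. This group is a union of at most $q^{g^2}$ torsion cosets of $\alpha(H)$, which stabilizes $Z$. Thus there are at most $q^{g^2}$ torsion points $z$ such that the sets $Z\cap\tau(Z+z)$ cover $\alpha(S^+)$. By the minimality of $N$ we have $\tau(Z+z)\neq Z$. Each of these sets is $\kappa$-thin by Lemma~\ref{interp}(c), so $S$ is $p^C$-thin.

Suppose that $N=0$ for every $l$. Then~\eqref{small} gives $\Theta\lambda\in q^{-g}T'$. The operator $\Theta-p^e$ maps $V_pA^+$ into $V_pA^+\cap V_pA^\iso=V_p((A^+)^\iso)$. Therefore $p^e\lambda\in q^{-g}T'+V_p((A')^\iso)$. This says that $\pi(x-x_0)\in\Gamma_n(A')$ with $n=e+g(g+1)$. Lemma~\ref{diff}, applied to $Z^+-x_0$, finishes the proof.
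\end{proof}

\subsection{Uniformity and the end of the proof}

Lemma~\ref{diff} does not give Theorem~\ref{uniform} at once, because lifting to $A^+$ may increase the $p$-primary order of a point by an unbounded factor. When it does, $Z^+$ has small degree compared with $A^+$, and this makes up for the loss.

\begin{lem}
\label{traceless}
If $A^\iso=0$ and $Z\subseteq A$ is irreducible and not special, then $Z\cap\Gamma_n(A)$ is $(p(1+n))^C$-sparse.
\end{lem}

\begin{proof}
Here the special subvarieties are the torsion cosets. We argue by induction on the codimension $r$ of $Z$, for all $n$ and all ambient varieties of dimension at most $g$. The case $r=0$ is vacuous. Let $Z$ be $L$-bounded. Translating by a point of $Z\cap\Gamma_n(A)$, we may assume that $0\in Z$. If $Z$ lies in a proper abelian subvariety, the induction hypothesis applies there. So assume that the map $\alpha:A^+\to A$ of Lemma~\ref{prim} is an isogeny.

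Let $p^m$ be the number of points of $p$-power order in $\ker\alpha$. Put $L^+=\alpha^*L$ and $\Gamma=\Gamma_{n+m}(A^+)$, which contains $\alpha^{-1}\Gamma_n(A)$. By B\'ezout's theorem,
$$\deg_{L^+}Z^+=\deg_LZ\leq\deg_LA\leq p^{-m}\deg_{L^+}A^+ .$$
Choose $N\geq p^m$ prime to $p$. The variety $\tilde Z=[N]^{-1}Z^+$ is irreducible and has $N^{2r}$ times the degree of $Z^+$. With $M=(L^+)^4$, inequality~\eqref{upper} and the Riemann-Roch theorem give
$$H_{\tilde Z}(\nu)\leq(2\nu)^{g-r}N^{2r}p^{-m}\deg_MA^+,\qquad h^0(A^+,M^\nu)=\frac{\nu^g}{g!}\deg_MA^+ .$$
So $\tilde Z$ lies in a divisor $W\equiv M^\nu$ with $\nu\leq CN^2p^{-m/g}$.

We check the hypothesis of Lemma~\ref{cut} for $\tilde Z\subseteq W$, with $b=(p(1+n+m))^C$. An irreducible $Z^*$ between $\tilde Z$ and $W$ is not a coset, as its differences generate $A^+$. If $Z^*\neq\tilde Z$, the induction hypothesis applies. For $\tilde Z$ itself, the isogeny furnished by Lemma~\ref{prim}(a) has no point of order $p$ in its kernel. Otherwise $\tilde Z$ would lift through an \'etale isogeny of degree $p$, and $[pN]^{-1}Z^+$ would be reducible. Hence Lemma~\ref{diff} applies with $n+m$ in place of $n$.

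We obtain a divisor $D$ containing $\tilde Z\cap\Gamma$ but not $\tilde Z$. Its class is $\beta$ times that of $[N]^*L^+$, where $\beta=4\nu(\kappa b)^g/N^2$. The set $\tilde Z\cap\Gamma=[N]^{-1}(Z^+\cap\Gamma)$ is invariant under $A^+[N]$. So
$$\tilde Z\cap\bigcap_{a\in A^+[N]}(D+a)=[N]^{-1}U$$
for a closed set $U$ with $Z^+\cap\Gamma\subseteq U\subsetneq Z^+$. B\'ezout's theorem gives $\deg_D[N]^{-1}U\leq\deg_D\tilde Z$. Dividing by the degree of the \'etale map $[N]$, we see that $U$ is $\beta$-thin for $L^+$. Finally
$$\beta\leq C\,p^{-m/g}\bigl(p(1+n+m)\bigr)^{C},$$
and $p^{-m/g}(1+m)^C$ is bounded in terms of $g$ alone.
\end{proof}

We can now prove Theorems \ref{main} and~\ref{uniform} together.

\begin{proof}
For Theorem~\ref{main}, let $\Gamma=A_\tor$ and $b=p^C(1+e(A))$. For Theorem~\ref{uniform}, let $\Gamma=\Gamma_n(A)$ and $b=(p(1+n))^C$. In both cases $\Gamma$ is dense in every special subvariety that it meets. By Lemmas \ref{all} and~\ref{traceless}, it meets every other irreducible subvariety in a $b$-sparse set. Put $c=(\kappa b)^g$. We may assume that $X\neq A$.

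Call an irreducible $Z\subseteq A$ \emph{terminal} if it lies in a special subvariety of $Y$. If $Z$ is not terminal, then some divisor $D\equiv L^c$ contains $Z\cap X\cap\Gamma$ but not $Z$. When $Z\not\subseteq X$, take a multiple of a divisor defining $X$. When $Z\subseteq X$, every irreducible variety between $Z$ and $X$ is either not special or disjoint from $\Gamma$, so Lemma~\ref{cut} applies.

Start with $Z=A$, and repeatedly replace each nonterminal $Z$ by the components of $Z\cap D$. Each round lowers the dimension of the nonterminal varieties and multiplies the total degree by at most $c$. Nonterminal points simply disappear. We end with terminal varieties which cover $X\cap\Gamma$ and have total degree at most $c^g\deg_LA$. Their union is $Y$. Each component of $Y$ is one of them and is therefore special, and
$$\deg_LY\leq(\kappa b)^{g^2}\deg_LA .$$
Enlarging $C$ gives the stated bounds.
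\end{proof}

\end{document}
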